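# The classification of transitive ovoids of finite quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ovoids of $Q^+(2n+1,q)$ and $Q(2n,q)$ that can admit a soluble transitive group, for all $n\ge2$ and all $q$. With theorems of Bamberg–Penttila and Feng–Li, this completes the classification of transitive ovoids of the finite classical polar spaces other than the grid. It also classifies the flag-transitive affine planes of dimension two over their kernel, removing the gcd hypothesis of earlier work.

## 1. Introduction

An *ovoid* of a polar space is a set of points meeting every generator exactly once. It is *transitive* if its stabiliser in the collineation group is transitive on it. Throughout, $q=p^d$ with $p$ prime.

**Previous results.** Kleidman [Kl] classified the 2-transitive ovoids, and Gunawardena [Gu] the primitive ovoids of $Q^+(7,q)$. Bamberg and Penttila [BP] classified the ovoids admitting an *insoluble* transitive group; all their examples have rank at most 4. Feng and Li [FL] settled the soluble case for Hermitian spaces. This leaves the soluble case for quadrics.

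By the Klein correspondence, the case $Q^+(5,q)$ includes the flag-transitive affine planes of order $q^2$ with kernel $\mathbb F_q$. These were classified under the hypothesis $\gcd((q^2+1)/2,2d)=1$ for odd $q$, and $\gcd(q^2+1,2d)=1$ for even $q$; see Baker–Ebert [BE1, BE2] and Feng [Fe]. Feng [Fe, §3] lists as an open problem whether the gcd hypothesis, which has a version in each dimension, can be dropped.

**The model.** Let $n\ge2$, $k=\mathbb F_q$, $F=\mathbb F_{q^2}$, $L=\mathbb F_{q^n}$ and $E=\mathbb F_{q^{2n}}$. Write $\bar x=x^{q^n}$ for $x\in E$, and $\operatorname{Tr}=\operatorname{Tr}_{L/k}$. On $V=E\oplus F$ put
$$Q(x,a)=\operatorname{Tr}(x\bar x)-a^{q+1},$$
with polar form $B$. Both summands have minus type, so $Q$ defines $Q^+(2n+1,q)$. We denote points by spanning vectors. The Singer group $S=\{z\in E:z\bar z=1\}$ acts by $z(x,a)=(zx,a)$.

Four known families will occur.

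**(a)** For $n=2$, the *elliptic quadric* consists of the singular points of $E$.

**(b)** Let $n=2$ and let $q$ be odd. Fix $\varepsilon\in F^*$ with $\varepsilon^q=-\varepsilon$, and put $\delta=\varepsilon^2$. Let $S^+\le S$ have order $(q^2+1)/2$. Take $c\in L$ with $\operatorname{Tr}c=1$ and $-c^{q+1}$ a nonsquare in $k$. Choose $x,x'$ with $x\bar x=c$ and $x'\bar x'=-\delta c^q$. Put
$$\mathcal O_c=S^+(x,1)\cup S^+(x',\varepsilon).$$
These ovoids correspond to the Baker–Ebert spreads.

For $n=3$, write $x_i=x^{q^{2i}}$ and $\nu(x)=x_0x_1x_2$. Let $M=S\cap\ker\nu$, a group of order $q^2-q+1$.

**(c)** For $n=3$ and $q$ even, the *Desarguesian ovoid* is $\{(x,\nu(x)):x\in S\}$.

**(d)** Let $n=3$ and $q\not\equiv1\pmod3$. On $L_0=\ker\operatorname{Tr}$ put $e(w)=w_0w_1+w_1w_2+w_2w_0$. Choose a $k$-linear map $\varphi:L_0\to F$ with $\varphi(w)^{q+1}=e(w)$. The *unitary ovoid* is
$$\{(z\nu(y)/y,\ \varphi(y^2)):z\in M,\ y\in L^*,\ y^2\in L_0\}.$$

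Families (c) and (d) are Kantor's [Ka]. We match these descriptions with the usual ones at the end of §5.

**Theorem 1.** *Let $n\ge2$, and let $\mathcal O$ be an ovoid of $Q^+(2n+1,q)$. If a soluble subgroup $H\le\mathrm{P\Gamma O}^+(2n+2,q)$ stabilises $\mathcal O$ and is transitive on it, then $n\le3$ and $\mathcal O$ is equivalent to one of* (a)–(d).

**Corollary 2.** *A transitive ovoid of a finite classical polar space of rank at least 2, other than the grid $Q^+(3,q)$, is one of those listed in* [BP] *or* [FL], *or is equivalent to some $\mathcal O_c$. In particular, there is none in rank at least 5.*

**Corollary 3.** *A flag-transitive affine plane of order $q^2$ whose kernel contains $\mathbb F_q$ is Desarguesian, a Lüneburg plane, or a Baker–Ebert plane.*

**Method.** We start from the idea of Feng and Li [FL, §§3–4]. Average the ovoid over a Singer group. Each Singer orbit is preserved by an involution that need not preserve the ovoid, and counting modulo 2 shows that many Singer orbits are needed. This settles $n\ge4$, and $n=2$ with $q$ even.

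In the remaining cases we attach a curve of arithmetic genus one to each pair of points. We show that all these curves are reducible and read off the ovoid from their factors. Reducibility of an associated variety was used for ovoids of low degree in [BDGT]. Our arguments use no computer calculation.

## 2. Reduction to the normaliser of a torus

We use the following known facts.

**(F1)** An ovoid $\mathcal O$ of $Q^+(2n+1,q)$ is a set of $q^n+1$ pairwise non-perpendicular singular points. For a singular point $P\notin\mathcal O$, the set $P^\perp\cap\mathcal O$ has size $q^{n-1}+1$ and projects to an ovoid of $P^\perp/P$. There are no ovoids in $Q^-(2n-1,q)$ or $W(2n-1,q)$ for $n\ge3$, in $H(2n,q^2)$ for $n\ge2$, or in $W(3,q)$ for $q$ odd. See [HT, Ch. 7].

**(F2)** If $Q^+(2n+1,q)$ has an ovoid, then $p^n\le\binom{2n+p}{p-1}$ (Blokhuis–Moorhouse [BM]).

This inequality fails for $(p,n)=(2,4),(3,4),(5,5),(7,5),(11,6),(13,7)$. It also fails for $17\le p<2n$, since then $2^{2n+p}<p^n$. Ovoids descend in rank by (F1). Hence the existence of an ovoid forces $p\ge5$ if $n\ge4$, and $p>2n$ if $n\ge5$.

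**(F3)** For $t\ge4$ there is a prime $r$, modulo which $p$ has order $t$, such that $r>t+1$ or $r^2\mid p^t-1$. The only exceptions are $p=2$ with $t\in\{4,6,10,12,18\}$, and $(p,t)=(3,4),(3,6),(5,6)$ (Feit [Ft]).

**(F4)** Up to equivalence, $Q^+(7,2)$ and $Q^+(7,3)$ each have one ovoid [Ka, Pa]. Classically, $\mathrm{PG}(3,2)$ has one line spread and $\mathrm{PG}(3,3)$ has two.

By (F4), Theorem 1 holds when $n\le3$ and $q\le3$: the second ovoid of $Q^+(5,3)$ is $\mathcal O_{-1}$, by Lemma 12. **From now on $q\ge4$, and $\mathcal O,H$ are as in Theorem 1.**

Let $\mathcal N$ be the group of collineations
$$(x,a)\mapsto(\lambda x^\alpha,\mu a^{\alpha'}),\qquad\lambda\bar\lambda=\mu^{q+1}\ne0,$$
where $\alpha\in\operatorname{Aut}E$ and $\alpha'\in\operatorname{Aut}F$ agree on $k$. Those with $\alpha=\alpha'=1$, written $(\lambda,\mu)$, form an abelian normal subgroup $T\supseteq S$. It has order $(q^n+1)(q+1)$ and index $4nd$.

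**Lemma 4.** *If $(n,q)\ne(3,5)$, then $H$ is conjugate to a subgroup of $\mathcal N$.*

*Proof.* Choose $r$ by (F3) with $t=2nd$. For $(p,t)=(2,12),(2,18)$ take $r=13,19$ respectively, recalling that $n\le3$ when $p=2$. Let $\rho$ be the $r$-part of $q^n+1$. In every case
$$\rho-\rho/r>2n+2. \tag{1}$$

Let $G$ be the preimage of $H$ in the group of semisimilarities, and $G_0$ its linear part. By the order formula for orthogonal groups, we may assume that the Sylow $r$-subgroup $R$ of $S$ is a Sylow subgroup of $G$. Let $R_1\le R$ have order $r$. It acts irreducibly on $E$ and trivially on $F$. We claim that $R_1$ centralises $O_\ell(G_0)$ for every prime $\ell$. This is clear for $\ell=r$.

The number of singular points is prime to $p$, so $O_p(G_0)$ fixes a nonzero singular vector. Its fixed space is $R_1$-invariant and not contained in $F$, so it contains $E$. Thus $O_p(G_0)$ preserves $F$ and commutes with $R_1$.

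Suppose $R_1$ does not centralise $O_\ell(G_0)$, where $\ell\ne p,r$. By the Hall–Higman reduction [Go, Thm. 5.3.8], there is an $R$-invariant subgroup $A\le O_\ell(G_0)$ with these properties:

- $A$ is elementary abelian, or $Z(A)=A'=\Phi(A)$ is elementary abelian;
- $R_1$ centralises $\Phi(A)$ and fixes no nonzero vector of $A/\Phi(A)$.

Consider weight spaces in $V\otimes\bar k$. If $A$ is abelian, $R$ has an orbit of length $\rho$ on the weights of $A$. This contradicts (1).

Otherwise take a nontrivial weight $\chi$ of $Z(A)$. Its stabiliser $R_\chi$ has index $j\le\rho/r$ in $R$. The alternating form $\chi([u,v])$ on $A/Z(A)$ has a nondegenerate quotient of order $\ell^{2h}>1$, and the $\chi$-weight space has dimension at least $\ell^h$. The group $R_\chi$ is semiregular on the nonzero vectors of this quotient. So the odd prime power $\rho/j$ divides $\ell^h+1$ or $\ell^h-1$. Hence $2n+2\ge j\ell^h\ge\rho-j$, again contradicting (1).

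Thus $R_1$ centralises the Fitting subgroup of the soluble group $G_0$, and so lies in it. It follows that $R_1\trianglelefteq G$. Therefore $G$ preserves $E$ and $F$, and normalises the field $\mathbb F_p[R_1]=E$ acting on $E$. This gives $H\le\mathcal N$. ∎

Every singular point $P=(x,a)$ has $x\ne0$. Call $P$ *outer* if $a\ne0$, and then put
$$c(P)=x\bar x/a^{q+1}\in L.$$
Since $\operatorname{Tr}c(P)=1$, distinct values of $c$ are distinct modulo $k^*$.

**Lemma 5.** *Suppose $H\le\mathcal N$ and $\mathcal O$ is not the elliptic quadric* (a). *Then:*

1. *All points of $\mathcal O$ are outer.*
2. *$K=H\cap T$ has $s$ orbits on $\mathcal O$, where $s\mid4nd$ and $|K|=(q^n+1)/s$.*
3. *$C=\{c(P):P\in\mathcal O\}$ is an orbit of a subgroup of $\operatorname{Aut}L$, and each value is taken equally often. In particular $|C|$ divides $\gcd(nd,q^n+1)$.*

*Proof.* The set $\mathcal O\cap E$ is $H$-invariant. By (F1), $\mathcal O\subseteq E$ is possible only in case (a). The other statements follow from transitivity, because $T$ is semiregular on outer points and $\mathcal N$ acts on the values of $c$ by field automorphisms. ∎

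## 3. The case $n\ge4$

**Lemma 6.** *Let $q$ be odd. Suppose $h$ hyperplanes cover a nondegenerate quadric in a vector space of dimension $t\ge3$. Then $2h\ge q$. If $t\ge5$ is odd, then $h\ge q$.*

*Proof.* Write the quadric as $X_0X_1=Q'(u)$ with $u\in k^{t-2}$. Evaluate the product of the $h$ linear forms at $(1,Q'(u),u)$. The result is a nonzero polynomial of degree at most $2h$ that vanishes on $k^{t-2}$. Hence $2h\ge q$.

If $t=2j+1\ge5$, the size of the quadric divided by that of its largest hyperplane section is $(q^j+1)/(q^{j-1}+1)>q-1$. ∎

Suppose $n\ge4$. Then $p\ge5$, and we may assume $H\le\mathcal N$. For $u\in L^*$ define
$$g(u)=\#\{y\in E^*/k^*:\ y\bar y\in uk^*,\ \operatorname{Tr}(y+\bar y)=0\}.$$

*Averaging.* Let $\tau\in L^*$ have trace zero. The $q^n+1$ points $(v,0)$ with $v\bar v\in\tau k^*$ are singular and lie outside $\mathcal O$. A point $P\in\mathcal O$ is perpendicular to exactly $g(c(P)\tau)$ of them. Double counting with (F1) gives
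$$\sum_{c\in C}g(c\tau)=|C|(q^{n-1}+1)\equiv0\pmod2. \tag{2}$$

*Parity.* The involution $y\mapsto\bar y$ acts on the set counted by $g(u)$. Its fixed points satisfy $\bar y=\pm y$. When $\bar y=-y$ the trace condition is automatic, and we are counting the square roots of an element of $L^*/k^*$. There is one if $n$ is odd, and there are zero or two if $n$ is even. Thus
$$g(u)\equiv n+\#\{y\in L^*/k^*:\ y^2\in uk^*,\ \operatorname{Tr}y=0\}\pmod2. \tag{3}$$

Fix $c_0\in C$ and let
$$D=\{v\in L^*/k^*:\ v^2\in(c/c_0)k^*\text{ for some }c\in C\}.$$
Then $1\in D$. Also $|D|=|C|$ for odd $n$, and $|D|\le2|C|$ for even $n$. Let $\mathcal Q$ be the nondegenerate quadric $\operatorname{Tr}(w^2/c_0)=0$ in $L$. Taking $\tau=w^2/c_0$ in (2) and (3) gives
$$\#\{v\in D:\operatorname{Tr}(vw)=0\}\equiv n|C|\pmod2\qquad(w\in\mathcal Q).$$

If $n|C|$ is odd, then $|D|$ hyperplanes cover $\mathcal Q$. If $n|C|$ is even, then the section $\mathcal Q\cap\ker\operatorname{Tr}$ is covered by the $|D|-1$ hyperplanes with $v\ne1$. This section is nondegenerate, because its pole $c_0$ is not on $\mathcal Q$.

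For $n\ge5$, Lemma 6 gives $2|C|\ge q$ in every case. But $2|C|\le2nd<pd\le q$ by (F2), a contradiction.

For $n=4$ we get $2(2|C|-1)\ge q$. Also $|C|$ divides $2d$, since $4\nmid q^4+1$. As $p\ge5$, this forces $q=5$ and $C=\{c_0,c_0^5\}\subset\mathbb F_{25}$. The elements of $k^*\cup c_0^4k^*$ are squares in $\mathbb F_{25}$, so $D\subseteq\mathbb F_{25}^*/k^*$. All the covering hyperplanes then meet $\ker\operatorname{Tr}$ in the same subspace $\ker\operatorname{Tr}_{L/\mathbb F_{25}}$. This contradicts Lemma 6.

Hence $n\le3$.

## 4. The curve of a pair of points

Let $n\in\{2,3\}$, and put $M=S$ when $n=2$. Let $\xi$ be a primitive complex $2n$-th root of unity. Then $M$ is the group of $k$-points of a two-dimensional torus $\mathbb M$ with character lattice $\Lambda=\mathbb Z[\xi]$, on which Frobenius acts by $\xi$. The monomial $Z^{\xi^j}$ restricts to $z\mapsto z^{q^j}$ on $M$.

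For singular points $P=(x,a)$ and $P'=(x',a')$ put
$$b=x\bar x',\qquad\beta=aa'^q+a^qa',\qquad f_{P,P'}=\sum_{j=0}^{2n-1}b^{q^j}Z^{\xi^j}-\beta.$$
Then $f=f_{P,P'}$ is defined over $k$, and
$$f(z)=B(zP,P')\qquad(z\in M).$$
Explicitly,
$$f=bX+\bar b/X+b^qY+\bar b^q/Y-\beta\qquad(n=2),$$
$$f=\sum_{i=0}^2(b_iZ_i+\bar b_i/Z_i)-\beta,\quad Z_0Z_1Z_2=1\qquad(n=3).$$
The Newton polygon is a square or a hexagon. Its $2n$ edges are primitive, and Frobenius permutes them cyclically. The curve $f_{P,P}=0$ is singular at the identity. Reducibility always refers to Laurent polynomials over $\bar k$.

**Lemma 7.** *Suppose $f$ is reducible. If $n=2$, then $\beta=0$ and $b\bar b\in k$. If $n=3$, then one of the following holds:*

- (I) *$b\bar b\in k$ and $\beta b\bar b=-\nu(b)-\nu(\bar b)$;*
- (II) *$\nu(b)\in k$ and $\beta=-\nu(b)\operatorname{Tr}(1/(b\bar b))$.*

*Proof.* The Newton polygon of a product is the Minkowski sum of those of the factors. So the irreducible factors partition the $2n$ edges into zero-sum sets. The partition is invariant under Frobenius, and hence under cyclic rotation.

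For $n=2$ this gives $f=\kappa(XY-\alpha)(X/Y-\alpha')/X$. Thus $\beta=0$ and $b\bar b=\kappa^2\alpha\alpha'=(b\bar b)^q$.

For $n=3$ the summands are three segments or two triangles. In the first case $f=\kappa\prod_i(Z_i-\alpha_i)$. Writing $\pi=\alpha_0\alpha_1\alpha_2$, we get $b_i=\kappa\pi/\alpha_i$, $\bar b_i=-\kappa\alpha_i$ and $\beta=\kappa(\pi-1)$. This gives (I).

In the second case write $Z_i=W_{i+1}/W_{i+2}$, with indices modulo 3. Then $f=(\sum u_iW_i)(\sum v_i/W_i)$, so $b_i=u_{i+1}v_{i+2}$ and $\bar b_i=u_{i+2}v_{i+1}$. Hence $\nu(b)=\nu(\bar b)$ and $u_iv_i=\nu(b)/(b_i\bar b_i)$. Since $-\beta=\sum u_iv_i$, this gives (II). ∎

**Lemma 8.** *Suppose $f$ is irreducible. Let $\Gamma$ be the smooth projective model of the curve $f=0$, and $g$ its genus.*

1. *Either the curve is smooth and $g=1$, or it has exactly one singular point and $g=0$. This singular point lies in $M$ and has at most two preimages in $\Gamma$.*
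2. *Each $y\in\Gamma(k)$ maps to a zero $z(y)\in M$ of $f$.*
3. *For a nontrivial character $\chi$ of $M$, put $W(\chi)=\sum_{y\in\Gamma(k)}\chi(z(y))$. If $\chi^2\ne1$, then $|W(\chi)|\le(2g-2+2n)\sqrt q$. If $n=2$, $g=1$ and $\chi$ is quadratic, then $W(\chi)=0$.*

*Proof.* Use the coordinates $(X,Y)$ or $(Z_0,Z_1)$. The closure of the curve in $\mathbb P^1\times\mathbb P^1$ has bidegree $(2,2)$, so its arithmetic genus is one. It has exactly $2n$ points outside the torus, one for each edge. They are smooth, and Frobenius permutes them cyclically. This proves 1 and 2.

Let $\chi$ have order $h$. Through the Lang isogeny, $\chi$ defines a cyclic étale cover of $\mathbb M$ over $k$, with Frobenius at $z\in M$ given by $\chi(z)$. Over $\bar k$ this is a Kummer cover $U^h=Z^v$, where $v$ has order $h$ in $\Lambda/h\Lambda$.

The orders of $Z^v$ at the $2n$ boundary points are the pairings of $v$ with the primitive inner normals of the polygon. These normals generate the dual lattice for $n=3$, and a sublattice of index 2 for $n=2$. So if $h>2$, the induced cover of $\Gamma$ is ramified. It is tame and has at most $2n$ branch points. By Weil's theorem [Ro, Ch. 9], its $L$-function is a polynomial of degree at most $2g-2+2n$ whose inverse roots have modulus $\sqrt q$. This gives the bound.

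If $n=h=2$, Frobenius invariance forces $v\equiv1+\xi\pmod{2\Lambda}$. The divisor of $Z^{1+\xi}=XY$ is $2(y_1-y_2)$ for distinct points $y_1,y_2$. For $g=1$ the cover is therefore unramified and geometrically nontrivial, so its $L$-function has degree zero. ∎

Let $M'\le M$ have index $h$. By orthogonality of characters, the number of points of $\Gamma(k)$ over any given coset of $M'$ is at least
$$\frac1h\Big(q+1-2g\sqrt q-\sum_{\chi\ne1,\ \chi|_{M'}=1}|W(\chi)|\Big). \tag{4}$$

## 5. The case $n=3$

**Lemma 9.** *Let $q\equiv2\pmod3$, and let $\gamma\in T$ have order 3 and preserve $\mathcal O$. Then either $\gamma\in M$, or $\gamma$ fixes $E$ pointwise and $\mathcal O\cap E\ne\emptyset$.*

*Proof.* Since $3\nmid q-1$, we can write $\gamma=(\lambda,\mu)$ with $\lambda^3=\mu^3=1$. If $\mu=1$, then $\gamma\in M$.

If $\lambda,\mu\ne1$, then $\gamma^2+\gamma+1=0$. For $P\in\mathcal O$ this gives $\gamma P\ne P$ and $B(P,\gamma P)=Q(P+\gamma P)=Q(\gamma^2P)=0$, which is impossible.

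Suppose $\lambda=1$ and $\mathcal O\cap E=\emptyset$. For a singular point $P\in E$, the group $\langle\gamma\rangle$ is semiregular on $P^\perp\cap\mathcal O$. Then $3\mid q^2+1$, which is false. ∎

**Lemma 10.** *After conjugation, either $H\le\mathcal N$, or $q=5$ and $M\le H$. In both cases $m=|M:M\cap H|$ satisfies $m=1$ or $\sqrt q\ge6m$.*

*Proof.* Suppose first that $H\le\mathcal N$, and use Lemma 5, in which now $s\mid12d$. Let $\ell\ge5$ be a prime dividing $|M|$. The Sylow $\ell$-subgroup of $T$ lies in $M$, so the $\ell$-part of $m$ equals that of $s$, and divides $d$.

If $3$ divides $|M|$, then $p\equiv2\pmod3$, $d$ is odd, and $9\nmid|M|$. In this case
$$v_3(q^3+1)=v_3(p+1)+v_3(3d)>v_3(12d).$$
So $K$ has an element of order 3, which lies in $M$ by Lemma 9. Thus $3\nmid m$.

It follows that $m\mid d$, and every prime divisor of $m$ is $1$ modulo 6. If $m>1$, then $m\ge7$. For $p=2$ we have $m\ge13$, since then $7\nmid q^2-q+1$. In either case $\sqrt q\ge p^{m/2}\ge6m$.

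By Lemma 4 it remains to treat $q=5$. Use the notation of that proof, with $|R|=7$. In any soluble group of similarities containing $R$, the group $R$ centralises $O_5$ as before. It also centralises $O_3$. Indeed, a nonabelian $A$ would require $7\mid3^h\pm1$ with $1<3^h\le8$. An elementary abelian $A$ would have at least 14 weights, because its weights are closed under $\chi\mapsto\chi^5=\chi^{-1}$.

If $R\trianglelefteq G$, then $H\le\mathcal N$. Otherwise $R$ fails to centralise some $O_\ell(G)$ with $\ell\notin\{3,5,7\}$. A similarity fixing all points of $\mathcal O$ is scalar on $\langle\mathcal O\rangle\supseteq E$, since these points are pairwise non-perpendicular. Such a similarity commutes with $R$. So $O_\ell(G)$ acts nontrivially on the 126 points of $\mathcal O$, and its orbits must be 63 pairs.

Let $G_1\supseteq R$ be a Hall $\{3,7\}$-subgroup of $G$. It is transitive on the pairs. Since $R$ centralises $O_3(G_1)$, it is normal in $G_1$, so $G_1$ embeds in $\mathcal N$. As $9$ divides $|G_1|$ and $|\mathcal N:T|=12$, some $\gamma\in G_1\cap T$ has order 3.

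Suppose $\gamma\notin M$. By Lemma 9, $\gamma$ fixes the nonempty $G_1$-invariant set $\mathcal O\cap E$ pointwise. It then fixes a point of every pair, and hence every point of $\mathcal O$. This gives $\mathcal O\subseteq E$, contrary to (F1). So $M=\langle R,\gamma\rangle\le H$. ∎

**Lemma 11.** *The polynomial $f_{P,P'}$ is reducible for all $P,P'\in\mathcal O$.*

*Proof.* Put $M'=M\cap H$, and suppose $f=f_{P,P'}$ is irreducible. Note that $|M|$ is odd.

If $P'\notin M'P$, then $f$ has no zero in $M'$. But (4) is at least $(q+1-(6m-4)\sqrt q)/m>0$.

Otherwise we may assume $P'=P$. Then $g=0$, and the only zero in $M'$ is the singular point 1. But (4) is at least $(q+1-4(m-1)\sqrt q)/m>2$. ∎

Apply Lemma 7 with $P'=P$, so that $b=u:=x\bar x$ and $\beta=2\operatorname{Tr}u$.

- In case (I), $u\in k$ and $8u^3=0$. So $p=2$ and $c(P)=1$. Call this *type D*.
- In case (II), the identity $\nu(u)\operatorname{Tr}(1/u)^2=\nu(u)\operatorname{Tr}(1/u^2)+2\operatorname{Tr}u$ gives $\operatorname{Tr}(1/u)=0$. Call this *type U*.

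If $H\le\mathcal N$, all points of $\mathcal O$ are outer and have the same type, by Lemma 5. The same holds for $q=5$, where all points have type U. Indeed, $\operatorname{Tr}u=\operatorname{Tr}(1/u)=0$ would make the characteristic polynomial of $u$ equal to $X^3-\nu(u)$. This has a root in $\mathbb F_5$, so $u\in k$ and $\operatorname{Tr}u=3u\ne0$.

**Type U.** No pair satisfies (I), since $uu'\in k$ would give $\operatorname{Tr}u'=0$ and so $a'=0$. Hence every pair satisfies (II).

Since $L^*/k^*$ has odd order, we may apply an element of $T$ so that one point of $\mathcal O$ has $x\in L$. By (II), every point then has $\nu(x)\in k$. Comparing orders gives $\{x:\nu(x)\in k^*\}=L^*M$. So every $P\in\mathcal O$ can be written as
$$P=(z_P\,\nu(y_P)/y_P,\ a_P),\qquad z_P\in M,\quad y_P\in L^*,\quad y_P^2\in L_0.$$
The equations $Q(P)=0$ and (II) now read
$$a_P^{q+1}=e(y_P^2),\qquad a_Pa_{P'}^q+a_P^qa_{P'}=-\operatorname{Tr}(y_P^2y_{P'}^2).$$
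The polar form of $e$ on $L_0$ is $-\operatorname{Tr}(ww')$. Therefore
$$\Big(\sum\kappa_Pa_P\Big)^{q+1}=e\Big(\sum\kappa_Py_P^2\Big)\qquad\text{for all }\kappa_P\in k.$$
As $F$ is anisotropic, $y_P^2\mapsto a_P$ extends to a linear map $\varphi$ on the span of the $y_P^2$, with $\varphi(w)^{q+1}=e(w)$.

Thus each of the $q+1$ projective points of $L_0$ accounts for at most one $M$-orbit. Since $|\mathcal O|=(q+1)|M|$, all these orbits occur in full, and $\mathcal O$ has the form (d). For $q\equiv1\pmod3$ the form $e$ is hyperbolic on $L_0$, so no $\varphi$ exists. Otherwise $\varphi$ is unique up to an isometry of $F$, by Witt's theorem.

**Type D.** Scale each point so that $x\bar x=a^{q+1}=1$. Put $t=\nu(x)$, and label the point by $(a/t,at)$. The label determines the $M$-orbit, so at least $q+1$ labels occur.

Condition (I) says that $a/a'=(t/t')^{\pm1}$, so the two labels agree in a coordinate. Condition (II) says that $t=t'$ and that $a/a'=\omega$ has order 3, so the labels have ratio $(\omega,\omega)$.

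Suppose (II) occurs. Then $3\mid q+1$, so $q\ge8$. Normalise two labels to $(1,1)$ and $(\omega,\omega)$. Every other label is then $(1,\omega)$, $(\omega,1)$ or $(\omega^2,\omega^2)$. This gives at most five labels, which is too few.

So any two labels agree in a coordinate, and hence all agree in the same coordinate. After applying $a\mapsto a^q$ if necessary, and then an element of $T$, we have $a=\nu(x)$ throughout. This is (c), and Theorem 1 is proved for $n=3$.

**The usual descriptions.** In (c), put $w=\nu(x)/x$. Multiplying the eight coordinates $x_i^{\pm1},\nu(x)^{\pm1}$ by $\nu(x)$ gives those of $(1,w_0)\otimes(1,w_1)\otimes(1,w_2)$. Here $w$ runs over the Baer subline $S\cong\mathrm{PG}(1,q^3)$. This is the twisted tensor description of the Desarguesian ovoid.

For (d), give $E$ the Hermitian form $\operatorname{Tr}_{E/F}(v\bar v')$. Its self-adjoint operators of trace zero are
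$$\begin{pmatrix}w_0&x_2&\bar x_1\\ \bar x_2&w_1&x_0\\ x_1&\bar x_0&w_2\end{pmatrix},\qquad w\in L_0,\ x\in E.$$
Those of rank one are the scalar multiples of the operators with $w=y^2$ and $x=z\nu(y)/y$. They form the unitary ovoid, after factoring out scalar matrices when $p=3$.

## 6. The case $n=2$

We may assume that $H\le\mathcal N$ and that $\mathcal O$ is not the elliptic quadric. In Lemma 5, $s$ now divides $\gcd(8d,q^2+1)$.

### 6.1. Even $q$

Here $s$ is odd, $s\mid d$, and $K\le S$. Let $P_1,\dots,P_s$ represent the $K$-orbits on $\mathcal O$. Averaging over $S$ shows that every generator $\Pi$ satisfies
$$\sum_{i=1}^s|SP_i\cap\Pi|=s.$$

The isometry $\iota(x,a)=(\bar x,a)$ preserves every $S$-orbit. It also preserves each family of generators, because $\iota-1$ has even rank.

Take $a_0\in F$ with $a_0^{q+1}=1$. The line $\ell=\{(x,\operatorname{Tr}(x)a_0):x\in L\}$ is totally singular and is fixed pointwise by $\iota$. So a generator $\Pi\supset\ell$ is $\iota$-invariant. The fixed vectors in $\Pi$ lie in $L\oplus F$ and meet $F$ trivially, so they form exactly $\ell$.

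Some $|SP_i\cap\Pi|$ is odd, so $SP_i$ meets $\ell$. The second coordinate of $P_i$ then lies in $k^*a_0$. The $q+1$ choices of $a_0$ are distinct modulo $k^*$. Hence $q+1\le s\le d$, a contradiction.

### 6.2. Odd $q$

Here $S=S^+\times\{\pm1\}$. Call $P=(x,a)$ *good* if $\varepsilon/(x\bar x)$ is a square in $L$. For outer $P$, this says that $-c(P)^{q+1}$ is a nonsquare in $k$.

An element $z\in S\setminus\{1\}$ is a zero of $f_{P,P}$ exactly when $x\bar x(z+\bar z-2)\in\varepsilon k^*$. For $z=w^2$ with $w\in S$, the element $z+\bar z-2=(w-\bar w)^2$ is a nonsquare in $L$. For $z=-w^2$ it is the square $-(w+\bar w)^2$. Hence:

> (∗) The zeros $z\ne1$ of $f_{P,P}$ in $S$ lie in $-S^+$ if $P$ is good, and in $S^+$ otherwise.

**Lemma 12.** *For every odd $q$, the set $\mathcal O_c$ is an ovoid. It has a soluble transitive group that preserves each family of generators.*

*Proof.* Both orbit representatives are good. By (∗), no two points in one $S^+$-orbit are perpendicular.

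For points in different orbits, $B$ takes a value $\operatorname{Tr}(y+\bar y)$, where $y\bar y=-\delta c^{q+1}$ is a square in $k$. Rescale so that $y\in S$. Then
$$\operatorname{Tr}(y+\bar y)=(y+y^q)(1+y^{-q-1}).$$
If this vanishes, then $y^{q-1}=-1$ or $y^{q+1}=-1$. So $y^{q^2-1}=1$ and $y=\pm1$, a contradiction. Thus $\mathcal O_c$ is an ovoid.

Put $\lambda=x'/x^q$. The map $(y,a)\mapsto(\lambda y^q,\varepsilon a^q)$ is a similarity with multiplier $-\delta$ and determinant $(-\delta)^3$, so it preserves each family. It normalises $S^+$ and sends $(x,1)$ to $(x',\varepsilon)$. It sends $(x',\varepsilon)$ to $-\delta(zx,1)$, where $z=-(x'/x)^{q+1}/\delta$. Finally,
$$z^{(q^2+1)/2}=(-\delta c^{q+1})^{(q-1)/2}=1.$$
So the map interchanges the two orbits. ∎

Return to $\mathcal O$. The group $K^+=H\cap S^+$ has index $m$ in $S^+$, where $m\mid d$. Every prime divisor of $m$ is $1$ modulo 4. If $m>1$, then $\sqrt q\ge2m$, and $\sqrt q\ge8m$ unless $(q,m)=(243,5)$.

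The next three steps use only these inequalities and the facts that $\mathcal O$ is $K^+$-invariant and consists of outer points.

**Step 1.** *Every $P\in\mathcal O$ is good, and $\mathcal O\cap SP\subseteq S^+P$.*

For $f_{P,P}$ we have $\beta\ne0$, so the curve is irreducible of genus 0. By (4), every coset of $\pm K^+$ lies under at least $(q+1-2(m-1)\sqrt q)/m>2$ points. So each coset contains a zero other than 1.

Such a zero in $\pm K^+$ cannot lie in $K^+$, so $P$ is good by (∗). Then every $K^+$-coset in $-S^+$ contains a zero. Hence $zP\notin\mathcal O$ for $z\in-S^+$.

**Step 2.** *Let $P,P'\in\mathcal O$ with $P'\notin SP$. If $f_{P,P'}$ is irreducible, then its curve is smooth.*

Suppose it has a singular point $z\in S$. Differentiating gives $bz\in L$. Replace $P$ by the good point $zP$. Then $x'\in Lx$, and $P,P'$ span a totally singular line.

This line meets $F$ trivially, so it projects onto the two-dimensional space $Lx$. That space is nondegenerate, and it contains a nonzero singular vector $y$ because $P$ is good. The vector of the line above $y$ is singular, so it equals $(y,0)$. Then $y$ is perpendicular to both $x$ and $x'$, contradicting nondegeneracy.

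**Step 3.** *If $(q,m)\ne(243,5)$, then $\mathcal O$ is equivalent to some $\mathcal O_c$.*

Take $P,P'$ as in Step 2. If $f_{P,P'}$ were irreducible, (4) would give at least
$$\frac{q+1-(8m-6)\sqrt q}{2m}>0$$
zeros in $K^+$, which is impossible. So by Lemma 7, $a\perp a'$ and $c(P)c(P')\in k$.

The space $F$ has no three pairwise perpendicular nonzero vectors, so $\mathcal O$ meets at most two $S$-orbits. Step 1 and counting give $\mathcal O=S^+P\cup S^+P'$.

Using $T$ and rescaling, take $a=1$ and $a'=\varepsilon$. Put $c=c(P)$. The conditions $c\,c(P')\in k$ and $\operatorname{Tr}c(P')=1$ give $c(P')=c^q$. Since $P$ is good, $\mathcal O=\mathcal O_c$.

### 6.3. The case $q=243$, $m=5$

We show that $\mathcal O$ is $S^+$-invariant. Steps 1–3, applied with $S^+$ in place of $K^+$, then finish the proof of Theorem 1.

**Set-up.** We have $|S^+|=29525=5^2\cdot1181$ and $|K^+|=5905$. Let $\sigma$ be the 81st-power map on both coordinates. It has order 5. Put $N(x)=\prod_{j=0}^4x^{\sigma^j}$. On $S^+$, the map $N$ has kernel $K^+$ and image of order 5.

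Conjugating in $\mathcal N$, we may assume that a Hall $\{5,1181\}$-subgroup of $H$ lies in $S^+\langle\sigma\rangle$. It equals $\langle K^+,\gamma\rangle$, where
$$\gamma(x,a)=(\lambda x^\sigma,a^\sigma),\qquad\lambda\in S^+.$$
It has two regular orbits $\mathcal O_1,\mathcal O_2$ on $\mathcal O$.

The $\sigma$-fixed vectors form our model of $Q^+(5,3)$. So $\sigma$ fixes a generator, and if it preserved $\mathcal O$ it would fix a point of $\mathcal O$. Hence $\lambda\notin K^+$, and $\zeta=N(\lambda)$ is a primitive fifth root of unity.

**A polynomial identity.** We claim that
$$\sum_{P\in\mathcal O}\ \prod_{j=0}^4g_j(P)^{\sigma^j}=0\qquad\text{for all }g_j\in\{a^2,a^{2q},xa,xa^q\}. \tag{5}$$
Consider $\Psi(v)=\sum_{P\in\mathcal O}B(v,P)^{q-1}$, a polynomial of the kind used in [BM]. By (F1) it vanishes at all singular $v\in V$. In hyperbolic coordinates,
$$\Psi(1,-X_2X_3-X_4X_5,X_2,X_3,X_4,X_5)$$
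vanishes on $k^4$ and has degree less than $q$ in each variable. So $\Psi$ vanishes on the quadric over $\bar k$.

Over $\bar k$, use the coordinates $x,x^q,x^{q^2},x^{q^3},a,a^q$. The diagonal torus of the orthogonal group preserves the quadric, so each weight component of $\Psi$ vanishes on it.

Since $q-1=\sum_{j=0}^42\cdot3^j$, the monomials of $\Psi$ have the form $\prod h_j^{3^j}$ with $h_j$ quadratic. The weights of quadratic monomials are $0$, $\pm2e_i$ and $\pm e_i\pm e_j$ $(i\ne j)$. They are distinct modulo 3, and each nonzero weight occurs once. So if all $h_j$ have nonzero weight, $\prod h_j^{3^j}$ is the only such monomial of its weight, and its coefficient must vanish.

Up to sign, that coefficient is $\sum_P\prod_jh_j^*(P)^{3^j}$, where $h_j^*$ is the monomial dual to $h_j$ under $B$. Now $\sigma^j$ is the $3^{4j}$-th power map, and $4j$ runs over all residues modulo 5. As $q$-th powers permute the six coordinates, (5) follows.

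**The second coordinates.** For $P=(x,a)$ put $\tau=a^{q-1}$ and $\tau_j=\tau^{\sigma^j}$, with indices modulo 5. Choose $P\in\mathcal O_1$ and $P'\in\mathcal O_2$.

Let $Y$ be an indeterminate. The polynomial $N(a)^2\prod_j(Y+\tau_j^2)$ is constant on each of the two orbits. By (5) with $g_j\in\{a^2,a^{2q}\}$, its sum over $\mathcal O$ is zero. The orbit size is prime to 3, so
$$N(a)^2\prod_j(Y+\tau_j^2)=-N(a')^2\prod_j(Y+\tau_j'^2).$$
Replacing $P'$ by some $\gamma^iP'$, we get $\tau'=\pm\tau$. If $\tau'=\tau$, we can rescale to $a'=a$, contradicting the equation. Thus $\tau'=-\tau$, that is, $a\perp a'$.

Next use (5) with $g_j\in\{xa,xa^q\}$. For every $J\subseteq\mathbb Z/5$ it gives
$$\big(N(xa)+(-1)^{|J|}N(x'a')\big)\sum_i\zeta^i\prod_{j\in J}\tau_{i+j}=0.$$
So the sum vanishes for all $J$ of one parity. Passing to complements if necessary, there is $\theta\in\{\tau,1/\tau\}$ for which the corresponding sum vanishes whenever $|J|$ is odd. Taking $J=\{0\}$ and $J=\{2,3,4\}$ gives
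$$\sum_i\zeta^i\theta_i=0,\qquad\sum_i\zeta^i(\theta_i\theta_{i+1})^{-1}=0.$$
Raise these equations to powers of $q$, using $\zeta^q=\zeta^3$ and $\theta^q=1/\theta$. We obtain
$$\sum_i\zeta^{\pm i}\theta_i=0,\qquad\sum_i\zeta^{\pm2i}\theta_i\theta_{i+1}=0.$$

The first pair says that $\theta_i=A_0+A_+\zeta^{2i}+A_-\zeta^{-2i}$ for constants $A_0,A_\pm$. The second pair then gives $A_0A_\pm(1+\zeta^{\pm2})=0$. If $A_0=0$, then $\theta_i^q=A_+^q\zeta^i+A_-^q\zeta^{-i}$, so $\sum_i\theta_i^{q+1}=0$. But this sum is $5\ne0$. Hence $A_\pm=0$, and $\tau^\sigma=\tau$.

So the second coordinate is projectively constant on each of $\mathcal O_1$ and $\mathcal O_2$, and the two values are perpendicular.

**The first coordinates.** Suppose $c$ is not constant on $\mathcal O_2$. Then it takes five distinct values on the points $\gamma^iP'$. Consider the five pairs $(P,\gamma^iP')$, all of which have $\beta=0$. At most one has $b\bar b\in k$. At most one has $\bar b/b\in\pm K^+$, since increasing $i$ by one multiplies $N(\bar b/b)$ by $\zeta^2$.

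Choose a pair with neither property. Its curve is irreducible by Lemma 7 and smooth by Step 2. So it has $t\ge244-2\sqrt{243}>212$ points in $S$.

These points avoid $K^+$. Their set is invariant under $z\mapsto-z$ and under the involution $z\mapsto(\bar b/b)z^{-1}$. It therefore avoids two of the five cosets of $\pm K^+$. Let $t_1,\dots,t_5$ count the points in these cosets. Cauchy–Schwarz, Parseval and Lemma 8 give
$$\tfrac53t^2\le5\sum_jt_j^2\le t^2+4(4\sqrt q)^2.$$
Hence $t^2\le96\cdot243$ and $t\le152$, a contradiction.

So $c$ is constant on $\mathcal O_2$, which gives $\mathcal O_2\subseteq SP'$. By Step 1 and counting, $\mathcal O_2=S^+P'$. Symmetrically, $\mathcal O_1=S^+P$. This completes the proof of Theorem 1. ∎

## 7. Proofs of the corollaries

*Proof of Corollary 2.* By [BP] and [FL], we may assume that the stabiliser is soluble and that the space is not Hermitian. By (F1) and the isomorphism $W(3,q)\cong Q(4,q)$ for even $q$, the space is $Q^+(2n+1,q)$ or $Q(2n,q)$ with $n\ge2$.

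Embed $Q(2n,q)$ as a hyperplane section of $Q^+(2n+1,q)$. Its ovoids are ovoids of the larger quadric. The stabiliser of the hyperplane induces $\mathrm{P\Gamma O}(2n+1,q)$ with kernel of order 2, so a soluble transitive group lifts to a soluble transitive group. Thus Theorem 1 applies in both cases. Of the listed ovoids, only the elliptic quadric and the unitary ovoid in characteristic 3 lie in a hyperplane.

The ovoids (a), (c) and (d) have insoluble stabilisers, also within $Q(2n,q)$ when they lie there. So only the $\mathcal O_c$ remain, and they are transitive by Lemma 12. ∎

*Proof of Corollary 3.* A finite flag-transitive affine plane is a translation plane, by Wagner's theorem. The non-Desarguesian ones with insoluble collineation group are the Lüneburg planes, the Hering plane of order 27, and the nearfield plane of order 9; see [Li] and [Fe, §1]. The Hering plane does not have square order, and the nearfield plane corresponds to $\mathcal O_{-1}$ with $q=3$.

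Any other non-Desarguesian plane in the statement comes from a line spread of $\mathrm{PG}(3,q)$ with a soluble transitive group. By Theorem 1, $q$ is odd and the Klein image of the spread is equivalent to some $\mathcal O_c$. So the spread is a union of two orbits of the subgroup of order $(q^2+1)/2$ of a Singer cycle. The flag-transitive planes of this type are the Baker–Ebert planes [BE1, BE2]. ∎
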